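# Minimal Energy of a Free Quantum Particle in Arbitrary Frames of the Poincaré Half-Plane Geometry

Claude

*Autonomous unpublished manuscript*

**Abstract.** Motivated by the work of Dehghani, Forghani and Mazharimousavi [1], the Hamiltonian built from Hermitian momentum operators is studied for every smooth orthonormal frame of the hyperbolic plane, and hence for every global diagonal form of its metric. A necessary and sufficient condition for a non-zero minimal energy is derived. When it fails, as it does for the coordinates of Ref. [1], the spectrum is exactly $[0,\infty)$. In isothermal coordinates, the condition is expressed through the Schwarzian derivative of the coordinate map. For weak deformations of the half-plane, the minimal energy is shown to vanish to fourth order, and the quartic coefficient is found exactly. For quasi-Fuchsian deformations it equals $\hbar^2(d-1)^2/8m\ell^2$ to leading order, where $\ell$ is the curvature radius and $d$ is the Hausdorff dimension of the boundary of the coordinate domain.

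## I. Introduction

Quantum mechanics on a curved space requires a choice of momentum operators, and the energy of a free particle depends on this choice. A basic question is whether the geometry forces that energy to stay away from zero. Costa Filho *et al.* [2] defined momenta as generators of translations adapted to a diagonal metric, and related them to a minimal momentum. In Ref. [1], these operators were made Hermitian with respect to the coordinate measure, which gives

$$P_j=-\frac{i\hbar}{2}\left(g_{jj}^{-1/2}\partial_j+\partial_j\,g_{jj}^{-1/2}\right),\qquad H=\frac1{2m}\sum_jP_j^2 .\tag{1}$$

The authors then considered the Poincaré line element

$$ds^2=\frac{dx^2+dy^2}{x^2},\qquad x>0,\tag{2}$$

and obtained the stationary states

$$\Psi\sim x^{-1/2}K_{i\omega}(|p|x)\,e^{ipy},\qquad \omega^2=2mE/\hbar^2 .\tag{3}$$

By invoking a minimal-length cutoff, they also argued that the energy has a non-zero minimum.

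The operator (1) depends on the orthonormal frame selected by the coordinates, so Eq. (3) describes one of infinitely many quantizations of the same geometry. Schürmann [3] wrote down the frame-dependent potential that separates $\sum_jP_j^2$ from the Laplace–Beltrami operator, and removed it to obtain invariant uncertainty bounds on geodesic balls. Afrasiar and Ge [4] retained it and computed oscillator levels for one radial frame. These works do not determine which frames produce a non-zero minimal energy.

For conformally flat coordinates on a plane domain $\Omega$, we shall see that the question is the case $\alpha=1$ of the weighted Hardy inequality

$$\int_\Omega\delta^{\alpha-2}|u|^2\le C\int_\Omega\delta^{\alpha}|\nabla u|^2,\tag{4}$$

where $\delta$ is the distance to the boundary. This inequality holds in simply connected domains for $\alpha<1$ [5]. Koskela and Lehrbäck [6] gave a sufficient condition that reaches $\alpha\ge 1$ for domains such as the von Koch snowflake. The existence of some coordinates with a gap can therefore be read off from their work. In a different direction, Bishop and Jones [7] used lower bounds on the Schwarzian derivative to prove that boundaries have dimension larger than one. McMullen [8] related the dimension of nearly circular boundaries to the asymptotic variance of the conformal map.

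In this paper, we first write the Hamiltonian in an arbitrary frame. A virial identity then yields an exact criterion for a non-zero minimal energy, valid for all smooth frames. We make this criterion explicit for frames of bounded twist, Eq. (19), and for all isothermal coordinates, Eq. (23). Finally, we compute the minimal energy of a weakly deformed half-plane to leading order, Eqs. (26) and (32).

## II. Hermitian momentum operators in a rotated frame

We set $\hbar=2m=\ell=1$ and write $\Pi=\{z=x+iy:\ x>0\}$. The symbol $\nabla$ denotes the Euclidean gradient. With $e_j=g_{jj}^{-1/2}\partial_j$, Eq. (1) reads

$$P_j=-i\left(e_j+\tfrac12\operatorname{div}_\mu e_j\right)\quad\text{on }L^2(\mu),\tag{5}$$

where $\mu$ is the coordinate measure. Replacing $\mu$ by another smooth positive measure, and rescaling the wave functions accordingly, is a unitary map that preserves the form (5). Hence only the frame matters. We choose the measure $d\nu=dx\,dy/x$.

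Up to the irrelevant sign of $e_2$, every smooth orthonormal frame of (2) is

$$e_1=x(\cos\theta\,\partial_x+\sin\theta\,\partial_y),\qquad e_2=x(-\sin\theta\,\partial_x+\cos\theta\,\partial_y),\tag{6}$$

with $\theta$ a smooth real function on $\Pi$. We call $W=x^2|\nabla\theta|^2$ the *twist* of the frame. For $\varphi\in C_c^\infty(\Pi)$ we introduce

$$\mathbf a=\tfrac12(-\theta_y,\theta_x),\qquad \mathbf b=\nabla\varphi-\mathbf a\varphi ,\tag{7}$$

and note that $\nabla\cdot\mathbf a=0$. Since $x\partial_x$ and $x\partial_y$ preserve $\nu$, inserting (6) in (5) gives

$$iP_1\varphi=x(b_1\cos\theta+b_2\sin\theta),\qquad iP_2\varphi=x(-b_1\sin\theta+b_2\cos\theta).\tag{8}$$

We shall use four integrals,

$$Q=\int x^2|\mathbf b|^2d\nu,\quad N=\int|\varphi|^2d\nu,\quad Q_0=\int x^2|\nabla\varphi|^2d\nu,\quad A=\frac14\int W|\varphi|^2d\nu .\tag{9}$$

By (8), $Q$ is the quadratic form of $H=P_1^2+P_2^2$. We take the Friedrichs extension, so that the minimal energy is $E_0=\inf Q/N$. The infimum may be restricted to real $\varphi$. The triangle inequality gives

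$$\sqrt Q\le\sqrt{Q_0}+\sqrt A,\qquad \sqrt{Q_0}\le\sqrt Q+\sqrt A .\tag{10}$$

An integration by parts shows that

$$H=H_0+\tfrac14W-\tfrac12x\theta_y,\qquad H_0=-\partial_s^2-e^{-2s}\partial_y^2,\qquad s=-\ln x .\tag{11}$$

Here $H_0$ is the Hamiltonian of Ref. [1], with $\varphi=\sqrt x\,\Psi$. It is unitarily equivalent to the Laplace–Beltrami Hamiltonian minus $1/4$, whose spectrum is well known to be $[0,\infty)$. Explicitly, take $\eta\in C_c^\infty(1,2)$ and $\chi\in C_c^\infty(\mathbb R)$. As $T\to\infty$, the functions $e^{i\omega s}\eta(s/T)\chi(y)$ are approximate eigenfunctions of $H_0$ with energy $\omega^2$. Without the cutoff, the model of Ref. [1] thus has no gap.

Below, an *isometry* means a map $\gamma(z)=x_0z+iy_0$ with $x_0>0$. Replacing $(\theta,\varphi)$ by $(\theta\circ\gamma,\varphi\circ\gamma)$ multiplies all the integrals (9) by the same constant. In particular, $\theta$ and $\theta\circ\gamma$ give unitarily equivalent Hamiltonians.

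## III. Virial identity and the minimal energy in a general frame

The potential in (11) has no definite sign, and its negative part can cancel the twist to leading order. We first control this cancellation. For real $\varphi$, Eq. (11) gives $Q=Q_0+A+\int a_1\varphi^2dxdy$, while Eq. (7) gives $\int b_1\varphi\,dxdy=-\int a_1\varphi^2dxdy$. Therefore

$$Q_0+A=Q+\int b_1\varphi\,dxdy\ \le\ Q+\sqrt{QN}.\tag{12}$$

The inequality extends to complex $\varphi$ by adding the real and imaginary parts. Substituting $Q_0=Q+A+2\int x\,\mathbf a\cdot\mathbf b\,\varphi\,dxdy$ in (12), we also obtain

$$A=\frac12\int b_1\varphi\,dxdy-\int x\,\mathbf a\cdot\mathbf b\,\varphi\,dxdy\ \le\ \sqrt Q\left(\tfrac12\sqrt N+\sqrt A\right).\tag{13}$$

No restriction on the frame has been made. A state of low energy must therefore vary slowly and avoid the twist.

Let $U(z,R)$ be the hyperbolic disc of centre $z$ and radius $R$, and put $U_R=U(1,R)$. We call the frame *untwisted on large discs* if, for every $R$, there are isometries $\gamma_n$ and smooth real functions $\chi_n$ on $\overline{U_R}$ such that

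$$\chi_n\to1\ \text{ in the Sobolev space }H^1(U_R),\qquad \chi_n\nabla(\theta\circ\gamma_n)\to0\ \text{ in }L^2(U_R).\tag{14}$$

The factors $\chi_n$ allow the twist to be large on small exceptional sets.

Suppose that $E_0=0$. By (12), there are real $\varphi_n$ with $Q_0+A=\epsilon_nN$ and $\epsilon_n\to0$. Restrict these integrals to $U(z,R)$ and integrate over the centre $z$ with respect to hyperbolic area. Each integral is reproduced up to the same constant factor. Hence there is a disc on which $N>0$ and $Q_0+A\le\epsilon_nN$.

We move this disc to $U_R$ by an isometry, and normalize $\varphi_n$ there so that $N=\nu(U_R)$ and its mean is non-negative. The Poincaré inequality then gives $\varphi_n\to1$ in $H^1(U_R)$. Since also $A\to0$ on $U_R$, condition (14) holds with $\chi_n=\varphi_n$.

Conversely, suppose that (14) holds for every $R$, and fix $\lambda\ge0$ and $\epsilon>0$. Choose a normalized $\zeta\in C_c^\infty(\Pi)$ with $\|(H_0-\lambda)\zeta\|\le\epsilon$, and choose $R$ so that $U_R$ contains its support. Let $H_n$, $\mathbf a_n$, $Q_n$ and $A_n$ refer to the frame $\theta\circ\gamma_n$, and put $u_n=\chi_n\zeta$. Then $u_n\to\zeta$ and $\nabla u_n-\mathbf a_nu_n\to\nabla\zeta$ in $L^2(U_R)$. Uniformly in $v\in C_c^\infty(\Pi)$, it follows that

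$$\langle v,H_nu_n\rangle=\langle v,H_0\zeta\rangle-\int x\,\nabla\zeta\cdot\mathbf a_n\bar v\,dxdy+o(1)\sqrt{Q_n(v)} .$$

Writing $\mathbf a_n=\chi_n\mathbf a_n+(1-\chi_n)\mathbf a_n$, we bound the remaining integral by $o(1)\big(\sqrt{N(v)}+\sqrt{A_n(v)}\big)$. By (12), $A_n(v)\le2\,(Q_n(v)+N(v))$. Consequently,

$$\big\|(H_n+1)^{-1/2}(H_n-\lambda)u_n\big\|\le\epsilon+o(1),\qquad\|u_n\|\to1 .\tag{15}$$

All the $H_n$ have the same spectrum as $H$. If $\lambda$ were outside it, the function $|E-\lambda|/\sqrt{E+1}$ would have a positive lower bound on that spectrum, contradicting (15) for small $\epsilon$. We arrive at the following alternative.

*For every smooth orthonormal frame, $E_0=0$ if and only if the frame is untwisted on large discs. In that case the spectrum of $H$ is exactly $[0,\infty)$.*

When the twist is bounded, $W\le L^2$, the criterion becomes quantitative. We define the boxes of order $k$ by

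$$B_k(z_0)=\{2^{-k}x_0<x<x_0,\ \ y_0<y<y_0+x_0\}.\tag{16}$$

Let $d_k[W]$ be the infimum, over $z_0$, of the $\nu$-mean of $W$ on $B_k(z_0)$. A box of order $k+l$ consists of one box of order $k$ and $2^k$ boxes of order $l$. Hence $kd_k$ is superadditive, and Fekete's lemma shows that the *lower density*

$$D[W]=\lim_{k\to\infty}d_k[W]=\sup_kd_k[W]\tag{17}$$

exists.

For a lower bound on $E_0$ we average over the translations generated by the undeformed momenta, as in the Følner-type arguments of Ref. [9]. Put $T=k\ln2$ and consider the maps $G(x,y)=(xe^{-\tau},y+\sigma x)$, with $0\le\tau\le T$ and $0\le\sigma\le1$. Each is a composition of flows of $x\partial_x$ and $x\partial_y$. It therefore preserves $\nu$ and satisfies

$$\|\varphi\circ G-\varphi\|\le\tau\|x\varphi_x\|+\sigma\|x\varphi_y\|\le\sqrt{(1+T^2)Q_0}.$$

It follows that $\|\sqrt{W\circ G}\,\varphi\|\le2\sqrt A+L\sqrt{(1+T^2)Q_0}$. We square this and average over $\tau$ and $\sigma$. The average of $W\circ G(z)$ is the $\nu$-mean of $W$ on $B_k(z)$, so

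$$\sqrt{d_k[W]\,N}\le2\sqrt A+L\sqrt{(1+T^2)Q_0}.\tag{18}$$

For an upper bound, fix $\epsilon>0$ and choose a box of order $k$ on which the mean of $W$ is at most $D[W]+\epsilon$. Move it to $\{0<s<T,\ 0<y<1\}$. Take $\varphi=\eta(s)\chi(y)$ supported in this box, with both factors between $0$ and $1$. Here $\eta=1$ on $[1,T-1]$, with ramps independent of $T$, and $\chi$ is fixed with $\int\chi^2\ge1-\epsilon$. Then

$$Q_0\le C_\epsilon,\qquad N\ge(1-\epsilon)(T-2),\qquad 4A\le T(D[W]+\epsilon).$$

We insert these in (10) and let $k\to\infty$, then $\epsilon\to0$. Combining also (18) with the Cauchy–Schwarz inequality and (12), we obtain, for every $k$,

$$\frac{d_k[W]}{4+L^2(1+k^2\ln^22)}\le E_0+\sqrt{E_0},\qquad E_0\le\frac14D[W].\tag{19}$$

*Thus a frame of bounded twist has a non-zero minimal energy if and only if $D[W]>0$.*

The upper bound is attained by $\theta=\kappa\ln x$, for which $H=H_0+\kappa^2/4$. Every non-negative number is therefore the minimal energy of some frame.

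A gap also occurs for elementary global diagonal metrics. Take $\theta=\pi/4+t\sin(\ln x)$ with $0<t<\pi/4$. The functions $X=y+\int\cot\theta\,dx$ and $Y=y-\int\tan\theta\,dx$ satisfy $e_2X=e_1Y=0$, and $X-Y$ is strictly increasing in $x$. They are global orthogonal coordinates with this frame, and $D[W]=t^2/2>0$.

## IV. A free particle in isothermal coordinates

We now keep the conformally flat form of (2) and change the coordinates to $X+iY=f(z)$, where $f$ is holomorphic on $\Pi$ and $f'\neq0$. We impose no growth condition and do not require $f$ to be one-to-one. The line element becomes $\rho^2(dX^2+dY^2)$ with $\rho=1/(x|f'|)$, and

$$\theta=-\arg f',\qquad\mathbf a=\tfrac12\nabla\ln|f'|,\qquad W=x^2|F|^2,\qquad F=f''/f' .\tag{20}$$

The substitution $\varphi=|f'|^{1/2}u$ gives

$$E_0=\inf_u\frac{\int x^2|\nabla u|^2|f'|\,d\nu}{\int|u|^2|f'|\,d\nu}=\inf_u\frac{\int_\Omega\rho^{-1}|\nabla u|^2dXdY}{\int_\Omega\rho\,|u|^2dXdY}.\tag{21}$$

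The second form applies when $f$ is one-to-one with image $\Omega$. In that case Koebe's theorem makes $1/\rho$ comparable to $\delta$, which explains the connection with (4).

We introduce the Schwarzian derivative $S$ and the quantity

$$\Sigma(R)=\inf_{z_0\in\Pi}\ \sup_{U(z_0,R)}x^2|S|,\qquad S=F'-\tfrac12F^2 .\tag{22}$$

The expression $x^2|S|$ transforms as a scalar under isometries. We write $F_n$ and $S_n$ for the functions associated with $f\circ\gamma_n$.

Assume that $E_0=0$, and apply (14) with $R>2$. The set $U_R$ is a Euclidean disc. Fix an annulus in it, with the same Euclidean centre, that surrounds $\overline{U_{R-1}}$ at a positive distance. By Fubini's theorem, this annulus contains concentric circles $C_n$ with

$$\oint_{C_n}\left(|\chi_n-1|^2+|\nabla\chi_n|^2+|\chi_nF_n|^2\right)|dz|\to0 .$$

The one-dimensional Sobolev inequality shows that $\chi_n\to1$ uniformly on $C_n$. Hence $\oint_{C_n}|F_n|^2|dz|\to0$. By Cauchy's formula, $F_n$ and $F_n'$ tend to zero uniformly on $U_{R-2}$. Therefore $\Sigma(R-2)=0$, and $R$ was arbitrary.

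Assume conversely that $\Sigma$ vanishes identically. Then there are isometries $\gamma_n$ such that $S_n\to0$ locally uniformly. Let $v_n$ be a constant multiple of $((f\circ\gamma_n)')^{-1/2}$, normalized by $|v_n(1)|+|v_n'(1)|=1$. It has no zeros and solves $v_n''+\frac12S_nv_n=0$. A subsequence therefore converges locally uniformly to a linear function $c_0+c_1z\not\equiv0$. By Hurwitz's theorem this limit has no zero in $\Pi$, and so

$$F_n=-\frac{2v_n'}{v_n}\ \longrightarrow\ -\frac{2c_1}{c_0+c_1z}\qquad\text{locally uniformly.}$$

The limit is bounded near all but at most one point of the line $x=0$. On hyperbolic discs of fixed radius approaching such a point, $x$ times the limit tends uniformly to zero. For every $R$, the original frame thus has discs of radius $R$ on which $W$ is arbitrarily small. This is (14) with $\chi_n=1$. We have proved that, *for every isothermal coordinate system,*

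$$E_0>0\quad\Longleftrightarrow\quad\Sigma(R)>0\ \text{ for some }R,\tag{23}$$

*and that the spectrum is $[0,\infty)$ otherwise.*

Two consequences are immediate. First, suppose that $f'$ has a finite non-zero non-tangential limit at a single boundary point $iy_0$. Taking $\gamma_n(z)=z/n+iy_0$ gives $F_n\to0$ locally uniformly, so there is no gap. By the theorem of F. and M. Riesz [10], this covers every Jordan domain with rectifiable boundary, including the Poincaré disc.

Second, suppose that $S$ is a non-zero holomorphic quadratic differential of a closed hyperbolic surface. Then $x^2|S|$ attains its maximum in every disc whose radius exceeds the diameter of the surface, and $E_0>0$.

The criterion for a gap also extends to variable curvature. Let $\Omega=f(\Pi)$ with $f$ one-to-one, and let $\tilde\rho^2(dX^2+dY^2)$ be a complete metric on $\Omega$ with curvature between $-\kappa_2^2$ and $-\kappa_1^2<0$. The Ahlfors–Yau Schwarz lemma [11] states that $\rho/\kappa_2\le\tilde\rho\le\rho/\kappa_1$. For this metric, Eq. (1) gives $P_j=-i\tilde\rho^{-1/2}\partial_j\tilde\rho^{-1/2}$. Its minimal energy $\tilde E_0$ is therefore the second infimum in (21) with $\tilde\rho$ in place of $\rho$, and

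$$\kappa_1^2E_0\le\tilde E_0\le\kappa_2^2E_0 .\tag{24}$$

## V. A free particle on a weakly deformed half-plane

We proceed to the value of $E_0$ near the coordinates of Ref. [1]. Put $\|h\|=\sup_\Pi x|h|$, and let $h$ be holomorphic with $\|h\|<\infty$. Consider any family of isothermal coordinates $f_t$ such that

$$\|F_t-th\|=o(t),\qquad F_t=f_t''/f_t',\qquad t\to0^+ .\tag{25}$$

The simplest example is $f_t'=\exp(t\int h\,dz)$. Throughout this section $d_k$ and $D$ refer to the function $x^2|h|^2$.

Equation (19) bounds $E_0$ only by a quantity of order $t^2$. The true behaviour, *for every family satisfying (25),* is

$$\boxed{\ E_0=\tfrac14D^2t^4+o(t^4).\ }\tag{26}$$

To prove the lower bound, fix $k$. It suffices to consider a sequence $t\to0$ along which $E_0=O(t^4)$. Choose real states with $N=1$ and $Q\le E_0+t^5$. Equation (12) gives $Q_0+A=O(t^2)$. Moreover $L=O(t)$ and $d_k[W]=t^2(d_k+o(1))$. Hence (18) yields $2\sqrt A\ge t\sqrt{d_k}-o(t)$, and (13) gives

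$$\sqrt Q\ge\frac{A}{\frac12+\sqrt A}\ge\frac12d_kt^2-o(t^2).$$

Letting $k\to\infty$, we find $\liminf E_0/t^4\ge D^2/4$. The matching upper bound is proved in Appendix A.

The lower bound used only the twist. Among all families of frames for which $W/t^2\to x^2|h|^2$ uniformly, the isothermal ones therefore have the smallest minimal energy to this order.

As an explicit example, we take the self-similar function

$$h(z)=\sum_{n\in\mathbb Z}2^ne^{-2^nz}.\tag{27}$$

With $\lambda_n=2^nx$, we have $x|h|\le\sum_n\lambda_ne^{-\lambda_n}\le C$. Average $x^2|h|^2$ over an interval of length $x_0$ in $y$. The cross term with indices $l<n$ is at most $8\lambda_le^{-\lambda_n}x/x_0$ in modulus, and $\sum_{l<n}\lambda_l=\lambda_n$. The average is thus

$$\sum_n\lambda_n^2e^{-2\lambda_n}+O(x/x_0).$$

The sum has period $\ln2$ in $s$, and its integral over one period is $\int_0^\infty\lambda e^{-2\lambda}d\lambda=1/4$. The error has a bounded integral with respect to $dx/x$ over $x<x_0$. Therefore $D=1/(4\ln2)$ and

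$$E_0=\frac{t^4}{64\ln^22}+o(t^4).\tag{28}$$

The coefficient in (26) has a geometric meaning. Let $q\not\equiv0$ be a holomorphic quadratic differential of a closed surface $M=\Pi/\Gamma$, so that $x^2|q|$ is bounded and $\Gamma$-invariant. We consider the equation

$$F_t(z)=-\int_0^\infty\left(tq+\tfrac12F_t^2\right)(z+r)\,dr .\tag{29}$$

Since $\int_0^\infty(x+r)^{-2}dr=1/x$, its right-hand side is a contraction on the ball $\|F\|\le2t\sup x^2|q|$ for small $t$. The solution satisfies (25) with $h=-\int_0^\infty q(z+r)\,dr$, and the corresponding $f_t$ has Schwarzian derivative $tq$.

By the Ahlfors–Weill theorem [12], $f_t$ is one-to-one for small $t$ and has a quasiconformal extension whose Beltrami coefficient has modulus $2tx^2|q|$. The boundary of $f_t(\Pi)$ is the limit set $\Lambda_t$ of a quasi-Fuchsian group.

As $h'=q$, we have $\nabla^2|h|^2=4|q|^2$. Multiply by $x^3$ and apply Green's formula on a box $B$ with $x_0=1$. The boundary terms are bounded because $x|h|$ and $x^2|q|$ are, so

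$$4\int_Bx^4|q|^2d\nu=6\int_Bx^2|h|^2d\nu+O(1).$$

The lines $x=\text{const}$ are horocycles. By Furstenberg's unique ergodicity theorem [13], averages of a continuous function on $M$ along long horocyclic arcs converge uniformly to its area mean $\langle\cdot\rangle_M$. Hence

$$D=\tfrac23\langle x^4|q|^2\rangle_M .\tag{30}$$

McMullen's theorem [8] states that the Hausdorff dimension of $\Lambda_t$ has its minimum $1$ at $t=0$, with second derivative $\frac13\|\mu\|_{WP}^2/\operatorname{area}(M)$. Here $\mu$ is the harmonic Beltrami differential tangent to the deformation, and $\|\mu\|_{WP}^2=\int_M|\mu|^2$. With $|\mu|=2x^2|q|$, this gives

$$\dim\Lambda_t=1+Dt^2+o(t^2).\tag{31}$$

Comparing (31) with (26) and restoring the units, we conclude that

$$\boxed{\ E_0=\frac{\hbar^2}{8m\ell^2}\,(\dim\Lambda_t-1)^2\,\big(1+o(1)\big),\qquad t\to0^+ .\ }\tag{32}$$

## VI. Conclusion

The question of a non-zero minimal energy for the Hamiltonian (1) has been answered for every smooth frame of the hyperbolic plane. The gap closes exactly when the frame is untwisted on large discs, and the spectrum then fills the whole half-line. This is the case for the Poincaré half-plane, the Poincaré disc and every isothermal chart bounded by a rectifiable Jordan curve. In isothermal coordinates a gap requires the Schwarzian derivative to remain appreciable in every sufficiently large disc.

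The curvature is the same in all these charts, so the gap is a joint property of the geometry and the frame. Near the half-plane, it is given by the quartic law (26), and for quasi-Fuchsian coordinates it measures the fractal dimension of the coordinate boundary. These two formulas hold to leading order. We have not determined $E_0$ for finite isothermal deformations, nor treated higher dimensions.

## Appendix A: Upper bound for the minimal energy

We prove that $\limsup E_0/t^4\le D^2/4$ under assumption (25). The differential equation for integral means used below is a classical tool [10], and its combination with box averages appears in Ref. [14]. The exponential trial state is modelled on Brooks' growth estimate [9].

After rescaling $t$ we may assume $\|h\|<1$, so that $\|F_t\|\le t$ for small $t$. Put $w=x^2|h|^2$ and $w_t=x^2|F_t|^2/t^2$. Both are at most $1$, and $w_t\to w$ uniformly.

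Fix $K>1$ and an integer $k\ge1$, and set $n=\lceil K/(t^2k\ln2)\rceil$ and $T=nk\ln2$. For small $t$ we have $K\le t^2T\le2K$. Below, $C_K$ depends only on $K$, and $o(1)$ refers to $t\to0$ at fixed $K$ and $k$.

By (17), there is a box of order $nk$ on which the mean of $w$ is at most $D+t$. We move it by an isometry to $B=\{0<s<T,\ 0<y<1\}$, where $d\nu=ds\,dy$. The function $\varpi=|f_t'(z)/f_t'(1)|$ satisfies

$$\nabla^2\varpi=|F_t|^2\varpi,\qquad x|\nabla\varpi|\le t\varpi,\qquad e^{-t(s+2)}\le\varpi\le e^{t(s+2)},\tag{A1}$$

the last bounds holding for $s\ge0$ and $|y|\le2$. Define

$$I(s)=\int_0^1\varpi\,dy,\qquad J(s)=\int_0^1w_t\varpi\,dy .$$

Since $x^2\partial_x^2=\partial_s^2+\partial_s$, Eq. (A1) gives

$$I''+I'=t^2J-x^2\big[\varpi_y\big]_{y=0}^{y=1}=t^2J+O(te^{-s/2}).\tag{A2}$$

We integrate once and use $I(0)=1+O(t)$ and $|I'|\le tI$, to find

$$(1+O(t))\,I(s)=1+O(t)+t^2\int_0^sJ .\tag{A3}$$

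As $J\le I$, Grönwall's inequality gives $I\le C_K$ on $[0,T]$. The same argument applies to $\varpi^2$, with $2t$ in place of $t$. Thus, on $[0,T]$,

$$\int_0^1\varpi^2dy\le C_K,\qquad I(s)=1+t^2\int_0^sJ+o(1).\tag{A4}$$

Next, we tile $B$ by $n$ layers of boxes $B_i$ of order $k$. Let $w_i$ and $\varpi_i$ be the means of $w$ and $\varpi$ on $B_i$. Each $w_i$ is at least $d_k$, while their $\nu$-weighted mean is at most $D+t$. Using $|w_i-D|\le(w_i-d_k)+(D-d_k)$ and $|w_i-D|\le1$, we obtain

$$\sum_i|w_i-D|^2\,\nu(B_i)\le\big(2(D-d_k)+t\big)\,T .\tag{A5}$$

The hyperbolic diameter of $B_i$ depends only on $k$. By (A1), $\varpi=\varpi_i(1+o(1))$ on $B_i$, uniformly in $i$. Therefore

$$\int_{B_i}(w_t-D)\,\varpi\,d\nu=\big(w_i-D+o(1)\big)\,\varpi_i\,\nu(B_i).$$

We sum this over the complete layers lying in $[0,s]$. The Cauchy–Schwarz inequality applies with (A5) and with $\sum_i\varpi_i^2\nu(B_i)\le C_KT$, which follows from (A4). The incomplete layer contributes at most $C_Kk$. Hence

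$$t^2\left|\int_0^s(J-DI)\right|\le C_K\sqrt{D-d_k}+o(1),\qquad0\le s\le T .\tag{A6}$$

Inserting (A6) in (A4) and applying Grönwall's inequality once more, we get

$$\big|I(s)e^{-\beta s}-1\big|\le\epsilon,\qquad\beta=Dt^2,\qquad\epsilon=C_K\sqrt{D-d_k}+o(1).\tag{A7}$$

We take $k$ large enough that $\epsilon<1/2$ for small $t$.

Finally, in the first quotient of (21) we use $u=\eta(s)\chi(x,y)$, where

$$\eta=e^{-\beta s/2}\sin\frac{\pi s}{T}\quad(0\le s\le T),\qquad\chi=\max\left\{0,\ 1-\frac{\operatorname{dist}(y,[0,1])}{x}\right\},\tag{A8}$$

and $\eta=0$ elsewhere. This function is Lipschitz with compact support in $\Pi$, so it is admissible. The weight $|f_t'|$ may be replaced by $\varpi$, since they differ by a constant factor.

By (A7), the denominator is at least $(1-\epsilon)T/2$. The box $B$ contributes to the numerator

$$\int_0^T\eta'^2I\,ds\le(1+\epsilon)\,\frac T2\left(\frac{\beta^2}4+\frac{\pi^2}{T^2}\right).$$

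The rest of the support consists of two strips of width $e^{-s}$. On them, $x|\nabla\chi|\le\sqrt2$ and $|\eta|+|\eta'|\le C(1+s)/T$. By (A1), their contribution is at most

$$CT^{-2}\int_0^\infty(1+s)^2e^{-s}e^{t(s+2)}ds=O(T^{-2}).$$

Altogether,

$$E_0\le\frac{1+\epsilon}{1-\epsilon}\left(\frac{D^2}4+\frac{\pi^2}{K^2}\right)t^4+O(t^6).\tag{A9}$$

We divide by $t^4$ and let $t\to0$, then $k\to\infty$, and then $K\to\infty$. This gives $\limsup E_0/t^4\le D^2/4$ and completes the proof of (26).

## References

[1] P. Dehghani, S. D. Forghani and S. H. Mazharimousavi, *Behavior of a Free Quantum Particle in the Poincaré Upper Half-Plane Geometry*, arXiv:2003.09988.

[2] R. N. Costa Filho, J. P. M. Braga, J. H. S. Lira and J. S. Andrade Jr., Phys. Lett. B **755**, 367 (2016).

[3] T. Schürmann, *Intrinsic Heisenberg-type lower bounds on spacelike hypersurfaces in general relativity*, arXiv:2510.01628.

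[4] M. Afrasiar and X.-H. Ge, *A q-Inspired Radial Quantum Kinematics*, arXiv:2610.28061.

[5] J. Lehrbäck, Proc. Amer. Math. Soc. **142**, 1705 (2014); P. Koskela, D. Nandi and A. Nicolau, Proc. Amer. Math. Soc. **146**, 3403 (2018).

[6] P. Koskela and J. Lehrbäck, J. London Math. Soc. **79**, 757 (2009).

[7] C. J. Bishop and P. W. Jones, Acta Math. **179**, 1 (1997); Ark. Mat. **35**, 201 (1997).

[8] C. T. McMullen, Invent. Math. **173**, 365 (2008).

[9] R. Brooks, Comment. Math. Helv. **56**, 581 (1981); Math. Z. **178**, 501 (1981).

[10] Ch. Pommerenke, *Boundary Behaviour of Conformal Maps* (Springer, 1992), Chs. 6 and 8.

[11] L. V. Ahlfors, Trans. Amer. Math. Soc. **43**, 359 (1938); S.-T. Yau, Amer. J. Math. **100**, 197 (1978).

[12] L. V. Ahlfors and G. Weill, Proc. Amer. Math. Soc. **13**, 975 (1962).

[13] H. Furstenberg, in *Recent Advances in Topological Dynamics*, Lecture Notes in Math. **318** (Springer, 1973), p. 95.

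[14] O. Ivrii, *Quasicircles of dimension $1+k^2$ do not exist*, arXiv:1511.07240.
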